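\documentclass{amsart}
\usepackage{amssymb}

\def\cdh{\mathrm{cdh}}
\def\oo{\otimes}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\gr{\operatorname{gr}}
\def\spe{\mathrm{sp}}
\def\Hlim{H_{\mathrm{lim}}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title{$K$-regularity of projective complete intersections}
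\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex projective complete intersection $X$ is smooth if and only if
$K_2(X)\cong K_2(X\times\A^1)$. Thus Vorst's conjecture, which fails for
projective schemes in general, holds for these schemes. The main step is to
show that a $K_2$-regular fiber of a flat projective family has the same
rational cohomology as the nearby fibers.
\end{abstract}

\maketitle

\section*{}

Let $X$ be a scheme of finite type over a field $k$ of characteristic~0.
We call $X$ {\it $K_n$-regular} if $K_q(X)\to K_q(X\times\A^1)$ is an
isomorphism for all $q\le n$. Vorst conjectured in \cite{Vorst} that an affine
$X$ of dimension $d$ is regular as soon as it is $K_{d+1}$-regular.
Corti\~nas, Haesemeyer and Weibel proved this in \cite{CHW}, where they also
found that it is false for projective schemes. Here we settle the question
for projective hypersurfaces and complete intersections, with a bound which
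does not depend on $d$. A section of a vector bundle is called {\it regular}
if it is given by a regular sequence at each of its zeros.

\begin{thm}\label{main}
Let $M$ be a projective scheme over a field $k$ of characteristic~0, and
$\cE$ an ample, globally generated vector bundle on $M$. Let $X$ be the zero
scheme of a regular section of $\cE$.

If $X$ is $K_2$-regular, then $X$ is regular at every point at which $M$ is
regular.
\end{thm}

We do not assume that $X$ is reduced, or restrict the dimension of its
singular locus. When $M$ is a projective space we obtain:

\begin{cor}\label{ci}
A complete intersection $X\subset\bbP^N_k$ is smooth if and only if it is
$K_2$-regular. If $k=\C$, it is smooth if and only if
$K_2(X)\to K_2(X\times\A^1)$ is an isomorphism.
\end{cor}

The closest earlier result is due to Shen \cite[Thm.\,B]{Shen}, who improved a
bound of Haesemeyer and Weibel \cite{HW-normal} by showing that a
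$K_2$-regular {\it affine} local complete intersection is regular. There are
similar results for affine toric varieties \cite{HH} and for finite quotient
singularities with affine singular locus \cite{SS}. Shen's theorem yields
Corollary \ref{ci} when the singular locus is finite.

It does not do so in general, because $K$-regularity need not pass from a
projective scheme to its open subschemes. In fact there are singular
projective local complete intersections which are $K_n$-regular for every $n$;
see \cite[Thm.\,0.2]{CHW} and \cite[Thm.\,4.3]{HW-line}. Normal examples with
quotient singularities appear in \cite[Thm.\,1.2]{SS}. The criterion of
\cite{HW-line} avoids these examples by replacing $X\times\A^1$ with the total
space of a line bundle. In Theorem \ref{main} the space $X\times\A^1$ is kept.
Neither the bound~2 nor the ampleness of $\cE$ can be given up; see Examples
\ref{ex:node} and \ref{ex:double}.

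We deduce Theorem \ref{main} from a statement about arbitrary singularities.

\begin{thm}\label{nearby}
Let $f:\cX\to B$ be a flat projective morphism to a smooth complex curve, with
fibers $X_t$. If the fiber $X=X_0$ is $K_2$-regular, then the specialization map
\[
\spe: H^*(X,\Q)\to H^*(X_t,\Q)
\]
is an isomorphism for all $t$ near $0$.
\end{thm}

Here $\cX$ and the $X_t$ may be singular. This theorem also has a local
consequence, in which no complete intersection hypothesis is made.

\begin{cor}\label{milnor}
Let $x$ be an isolated singular point of a $K_2$-regular complex affine
variety $X$. Then the Milnor fiber of any smoothing of $(X,x)$ has the
rational cohomology of a point.
\end{cor}

We do not know whether every $K_2$-regular affine variety is regular.
Corollary \ref{milnor} leaves open the isolated singularities which have no
smoothing, or whose Milnor fibers are all rationally acyclic.

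Our method is to express $K_2$-regularity in terms of derived de Rham
cohomology, following \cite{CHW,CHWW,Shen}; this is done in Section 1.
In Section 2 we let $X$ vary. The base change argument there is that of Du Bois
and Jarraud \cite{DJ}, which was extended to higher Du Bois singularities by
Friedman and Laza \cite{FL}; see also \cite{KL,Ning}. In those papers a local
condition on $X$ controls the edge of the Hodge diamond. We find that
$K_2$-regularity controls slightly more than half of the diamond, and that
Hodge symmetry then controls the rest. Section 3 returns from global cohomology
to the points of $X$ by means of Brylinski's Radon transform \cite{Bry}.
Section 4 examines the hypotheses of Theorem \ref{main}.

\begin{notation}
Schemes are separated and of finite type over $k$, and complexes are indexed
cohomologically. We write $NK_q(X)$ for $K_q(X\times\A^1)/K_q(X)$, and
$L^p_{X/S}$ for the $p$th derived exterior power of the cotangent complex.
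For a complex scheme $Y$, $H^j(Y,\Q)$ and $H^j(Y)=H^j(Y,\C)$ denote singular
cohomology, and $F$ is Deligne's Hodge filtration. If $Y$ is proper, the weights
of $H^j(Y,\Q)$ are at most $j$ \cite{Del}. Functors on constructible complexes
are derived.
\end{notation}

\section{$K$-regularity and de Rham cohomology}

\begin{defn}
For a subfield $k'$ of $k$, let $C^p(X/k')$ be the cone of the natural map
\[
R\Gamma(X,L^p_{X/k'})\to R\Gamma_{\cdh}(X,\Omega^p_{/k'}).
\]
We abbreviate $C^p(X/k)$ to $C^p(X)$.
\end{defn}

The target may be computed on a hyperresolution of $X$, and
$H^iC^p(X/k')=0$ for $i>\dim X$. When $k'=k$ the target is the hypercohomology
of the $p$th Du Bois complex. Thus $C^p(X)=R\Gamma(X,\cC^p_X)$ for a complex
$\cC_X^p$ with coherent cohomology sheaves, which is acyclic on the smooth locus
and compatible with \'etale maps and with extensions of $k$. We refer to
\cite[\S2]{CHW} and \cite[\S2]{Shen} for this material. The link with
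$K$-theory is the formula
\begin{equation}\label{eq:NK}
NK_q(X)\cong\bigoplus\nolimits_{p\ge0}H^{p-q}C^p(X/\Q)\oo_\Q t\Q[t].
\end{equation}
It is proven in \cite{CHWW} for affine $X$. For general $X$ it is the case of the
trivial line bundle in \cite[Prop.\,2.4]{HW-line}, since the weight $p$ part of
the Hochschild complex is $L^p[p]$.

\begin{lem}\label{criterion}
A scheme $X$ is $K_n$-regular if and only if $H^iC^p(X)=0$ whenever $p-i\le n$.
In particular, for a field extension $k\subset k''$, $X$ is $K_n$-regular if and
only if $X\oo_kk''$ is.
\end{lem}

\begin{proof}
As in \cite[\S4]{CHW}, the transitivity triangle for $\Q\to k\to\cO_X$ gives a
finite decreasing filtration of $C^p(X/\Q)$ with graded pieces
$\Omega^s_{k/\Q}\oo_kC^{p-s}(X)$, $0\le s\le p$. If all the $C^p(X)$ are acyclic
then so are the $C^p(X/\Q)$. Otherwise there is a least value $m$ of $p-i$ for
which $H^iC^p(X)\ne0$. The $s$th graded piece has no cohomology in degrees
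$>p-s-m$. Hence $H^iC^p(X/\Q)$ is zero for $p-i<m$, and is isomorphic to
$H^iC^p(X)$ for $p-i=m$. By \eqref{eq:NK}, $m$ is the least $q$ with
$NK_q(X)\ne0$.
\end{proof}

The affine case of the next lemma is in \cite{CHWW}.

\begin{lem}\label{bigfield}
Suppose that $k$ has infinite transcendence degree over $\Q$. If $NK_n(X)=0$
then $X$ is $K_n$-regular.
\end{lem}

\begin{proof}
Write $X=X'\oo_{k_0}k$ with $k_0$ finitely generated, and choose a transcendence
basis $T$ of $k$ over $k_0$. Then $X$ is a limit of \'etale schemes over
$X'\oo_\Q\Q[T]$, so $L_{X/\Q}$ is the direct sum of $L_{X'/\Q}\oo_{k_0}k$ and
$\cO_X\oo_k\Omega^1_{k/k_0}$, naturally in $X'$. Applying this to $X'$ and to a
hyperresolution of $X'$, we get
\[
C^p(X/\Q)\simeq\bigoplus\nolimits_sC^{p-s}(X'/\Q)\oo_{k_0}\Omega^s_{k/k_0}.
\]
Since $\Omega^s_{k/k_0}\ne0$ for all $s\ge0$, \eqref{eq:NK} shows that
$NK_q(X)\ne0$ implies $NK_{q+1}(X)\ne0$.
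\end{proof}

From now on $k=\C$, unless we say otherwise. For a scheme $Y$ over an affine
scheme $S$, let $L\Omega_{Y/S}$ be the derived de Rham complex with its Hodge
filtration, and set
\[
D_p(Y/S)=R\Gamma(Y,L\Omega_{Y/S}/F^p),\qquad D_p(Y)=D_p(Y/\Spec\C).
\]
This is a complex of $\cO(S)$-modules, filtered with graded pieces
$R\Gamma(Y,L^a_{Y/S})[-a]$ for $0\le a<p$.

Bhatt proved in \cite[\S\S4--5]{Bhatt} that the cohomology of the
Hodge-completed derived de Rham complex of any complex scheme $Y$ is naturally
isomorphic to $H^*(Y)$, and that this complex has a natural filtered map to the
Du Bois complex. The first fact gives natural maps
\[
c:H^j(Y)\to H^jD_p(Y)\to H^jD_p(Y/S).
\]
If $Y$ is proper, the Hodge spectral sequence of the Du Bois complex
degenerates \cite{Del}, so the second fact gives maps
\begin{equation}\label{eq:ce}
H^j(Y)\xrightarrow{\ c\ }H^jD_p(Y)\xrightarrow{\ e\ }H^j(Y)/F^p.
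\end{equation}
Their composite is the projection, as one sees by pulling back to a smooth
proper hypercover. In particular $e$ is always onto.

Our next result is a form of \cite[Thm.\,D]{Shen}. We give the proof, as we need
it for schemes which may not be reduced.

\begin{prop}\label{deRham}
A proper complex scheme $Y$ is $K_n$-regular if and only if the map
$e:H^jD_p(Y)\to H^j(Y)/F^p$ is an isomorphism whenever $j\ge2p-n-1$. In that
case $c$ is onto in the same range.
\end{prop}

\begin{proof}
Let $E_p$ be the cone of the map of complexes inducing $e$. As $e$ is onto,
$H^jE_p$ is the kernel of $e$ in degree $j+1$. So the condition on $e$ says that
$H^jE_p=0$ for all $j\ge2p-n-2$. We have $E_0=0$ and exact triangles
\[
C^p(Y)[-p]\to E_{p+1}\to E_p\to.
\]
By their long exact sequences and induction on $p$, the condition holds for all
$p$ if and only if $H^{j-p}C^p(Y)=0$ for all $p$ and all $j\ge2p-n$. Now apply
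Lemma \ref{criterion}. The last assertion follows from \eqref{eq:ce}.
\end{proof}

\section{Cohomology of nearby fibers}

Throughout this section, $f:\cX\to B$ is as in Theorem \ref{nearby} and $X=X_0$
is $K_2$-regular. Shrinking $B$, we may assume that it is connected and affine,
with coordinate ring $A$, and that the ideal of $0$ is generated by an element
$u$. For a small disc $\Delta$ about $0$ and $t\in\Delta$, the specialization
map is the composite $H^j(X,\Q)\cong H^j(f^{-1}\Delta,\Q)\to H^j(X_t,\Q)$.

Set $D_p=D_p(\cX/B)$. Because $f$ is proper, the $A$-modules $H^jD_p$ are
finitely generated. Because $f$ is flat, base change for the cotangent complex
gives
\[
D_p\oo^L_AA'\simeq D_p(\cX\oo_AA'/\Spec A')
\]
for every quotient $A'$ of $A$. By the universal coefficient theorem,
$\dim H^jD_p(X_t)$ is at least the rank of $H^jD_p$, with equality for all but
finitely many $t$. So for fixed $j$ and $p$, and $t$ near $0$, we have
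\begin{equation}\label{eq:semicont}
\dim H^jD_p(X)\ge\dim H^jD_p(X_t)\ge\dim H^j(X_t)/F^p.
\end{equation}

\begin{lem}\label{free}
If $j\ge2p-2$ then $H^jD_p$ is locally free near $0$, and its fiber at each $t$
near $0$ is $H^jD_p(X_t)$.
\end{lem}

\begin{proof}
The scheme $\cX\oo_AA/u^m$ has the same underlying space as $X$. By naturality,
the map $c$ for $X$ therefore factors as
\[
H^{j-1}(X)\to H^{j-1}(D_p\oo^LA/u^m)\xrightarrow{\ \rho\ }H^{j-1}(D_p\oo^LA/u).
\]
Since $j-1\ge2p-3$, the composite is onto by Proposition \ref{deRham}. Hence
$\rho$ is onto. The connecting maps
$\partial_m:H^{j-1}(D_p\oo^LA/u^m)\to H^jD_p$ satisfy
$\partial_1\rho=u^{m-1}\partial_m$, and the image of $\partial_1$ is the
submodule killed by $u$. This submodule thus lies in $u^{m-1}H^jD_p$ for every
$m$, and is zero by Krull's intersection theorem. So $H^jD_p$ is locally free
near $0$. The same is true of $H^{j+1}D_p$, which gives the assertion about
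fibers.
\end{proof}

\begin{lem}\label{injective}
The map $\spe:H^j(X,\Q)\to H^j(X_t,\Q)$ is injective for all $j$.
\end{lem}

\begin{proof}
Let $\alpha$ be in the kernel for one, and hence every, $t\ne0$ in $\Delta$. Then
$\alpha$ defines a global section of $R^jf_*\Q$ supported at $0$. A constructible
sheaf on the affine curve $B$ has no cohomology above degree~1, so the Leray
spectral sequence lifts this section to a class $\tilde\alpha\in H^j(\cX,\Q)$.
The class $\tilde\alpha$ restricts to $\alpha$ on $X$ and to zero on every other
fiber.

Take $p=\lfloor j/2\rfloor+1$, so that $2p-2\le j<2p$. The element
$c(\tilde\alpha)$ of $H^jD_p$ maps to $c(\tilde\alpha|_{X_t})$ in $H^jD_p(X_t)$.
By Lemma \ref{free}, near $0$ it is a section of a vector bundle vanishing at all
$t\ne0$. It therefore vanishes at $0$, that is, $c(\alpha)=0$. By \eqref{eq:ce},
$\alpha$ lies in $F^p$. Being rational, it lies in $F^p\cap\overline{F^p}$. This
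intersection is zero because the weights of $H^j(X,\Q)$ are less than $2p$.
\end{proof}

To prove surjectivity we use the limit mixed Hodge structure $\Hlim^j$ on
$H^j(X_t,\Q)$, $t\ne0$; see \cite[\S5]{SZ} and \cite{Saito90,Saito00}. Let $W$ be
its weight filtration, and $N$ the logarithm of the unipotent part of the
monodromy. We need three standard properties, which hold for any projective
family.
\begin{enumerate}
\item[(a)] The map $\spe:H^j(X,\Q)\to\Hlim^j$ is a morphism of mixed Hodge
structures, and $N$ kills its image.
\item[(b)] $\dim\Hlim^j/F^p=\dim H^j(X_t)/F^p$ for all $p$ and all $t\ne0$ near $0$.
\item[(c)] Let $W'$ be Deligne's weight filtration on $H^j(X_t,\Q)$. Then $N$
preserves $W'$, and $W$ induces on $\gr^{W'}_w$ the monodromy filtration of $N$
centered at $w$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{nearby}]
Fix $j$, and let $Q$ be the cokernel of $\spe:H^j(X,\Q)\to\Hlim^j$. This time take
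$p=\lfloor(j+3)/2\rfloor$, so that $j+2\le2p\le j+3$. Proposition \ref{deRham},
\eqref{eq:semicont} and (b) give
\[
\dim H^j(X)/F^p=\dim H^jD_p(X)\ge\dim\Hlim^j/F^p.
\]
The functor $H\mapsto H_\C/F^p$ is exact on mixed Hodge structures, and $\spe$ is
injective by Lemma \ref{injective}. Hence $Q_\C=F^pQ_\C$. Every Hodge type $(a,b)$
occurring in $Q$ thus has $a\ge p$, and by symmetry $b\ge p$. So the weights of
$Q$ are at least $j+2$, and $W_{j+1}\Hlim^j$ lies in the image of $\spe$.

By (a), $N$ kills $W_{j+1}\Hlim^j$. As $X_t$ is proper, $\gr^{W'}_w$ is nonzero
only for $w\le j$, so $N$ kills $W_{w+1}\gr^{W'}_w$. Suppose that $N$ had a Jordan
block of size $l+1\ge2$ on $\gr^{W'}_w$. By (c), the block would contain a vector
of weight $w-l+2\le w+1$ not killed by $N$, which is impossible. Therefore $N=0$
on each $\gr^{W'}_w$, and $W_w\gr^{W'}_w=\gr^{W'}_w$. It follows that
$\Hlim^j=W_j\Hlim^j$, and hence that $\spe$ is onto.
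\end{proof}

\begin{cor}\label{open}
If $X$ is $K_n$-regular for some $n\ge2$, then so is $X_t$ for all $t$ near $0$.
\end{cor}

\begin{proof}
By Theorem \ref{nearby}, (a) and (b), the spaces $H^j(X)/F^p$ and $H^j(X_t)/F^p$
have the same dimension. For $j\ge2p-n-1$, Proposition \ref{deRham} then forces
equality in \eqref{eq:semicont}, so that $e$ is an isomorphism for $X_t$. Only
finitely many pairs $(j,p)$ need to be considered, since $H^jD_p(X_t)=0$ for
$j\ge p+\dim X_t$. Apply Proposition \ref{deRham} to $X_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{milnor}]
By Looijenga's globalization theorem \cite[Appendix]{Loo}, a given smoothing of
$(X,x)$ is isomorphic to the germ at a point $z$ of a flat projective morphism
$\mathcal Z\to\A^1$ which is smooth at all other points of the fiber $Z$ over $0$.
By Artin approximation \cite[2.6]{Artin}, $(Z,z)$ and $(X,x)$ have a common
\'etale neighborhood.

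As $X$ is affine, Lemma \ref{criterion} shows that the sheaf
$\mathcal H^i\cC^p_X$ vanishes for $p-i\le2$. The cohomology sheaves of $\cC^p_Z$
are supported at $z$, so $H^iC^p(Z)=0$ in the same range, and $Z$ is $K_2$-regular.
The cone of the specialization map for $\mathcal Z$ computes the reduced
cohomology of the Milnor fiber. It vanishes by Theorem \ref{nearby}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Theorem \ref{nearby} says that the vanishing cycles of a deformation of $X$ have
no global cohomology. They need not vanish locally, as Example \ref{ex:double}
will show. To obtain a local statement we use all the deformations of $X$ inside
$M$ at once, including those whose general fiber is singular.

In this section, complexes of sheaves are bounded, have rational coefficients, and
are constructible for an algebraic stratification. For such a complex $\cF$ on $Y$
and a function $g:Y\to\A^1$, we write $\phi_g\cF$ for the complex of vanishing
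cycles on $g^{-1}(0)$. It commutes with proper direct image. Its stalk at $y$ is
zero if, analytically near $y$, the map $g$ is a projection $Y'\times\Delta\to\Delta$
and $\cF$ is pulled back from $Y'$. The stalks of $\phi_g\Q$ compute the reduced
cohomology of the Milnor fibers of $g$.

\begin{lem}\label{constant}
Let $\cG$ be a constructible complex on a smooth variety $T$, and $t_0\in T$.
Suppose that for every smooth pointed curve $(B,0)\to(T,t_0)$, the specialization
map of the pullback of $\cG$ at $0$ is a quasi-isomorphism. Then $\cG$ is constant
on an analytic neighborhood of $t_0$.
\end{lem}

\begin{proof}
Choose a ball $U$ about $t_0$ with $R\Gamma(U,\cG)\simeq\cG_{t_0}$. There is then a
map from the constant complex $\cG_{t_0}$ on $U$ to $\cG|_U$, whose stalks are the
specialization maps. Let $\cG'$ be its cone. It suffices to show that $\cG'$
vanishes near $t_0$ on each stratum $S$ of a smooth stratification adapted to
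$\cG$. We may assume that $S$ is connected, of positive dimension, and has $t_0$
in its closure.

Let $\tilde S$ be the normalization of the closure of $S$, and $\tilde t$ one of
the finitely many points over $t_0$. For a small connected neighborhood $U'$ of
$\tilde t$, the set $U'\cap S$ is connected because $\tilde S$ is normal. The
cohomology sheaves of $\cG'$ are locally constant on it. Applying the hypothesis
to the normalization of a curve in $\tilde S$ which passes through $\tilde t$ and
meets $S$, we see that they vanish at one point of $U'\cap S$, hence on all of it.
These sets cover $S$ near $t_0$.
\end{proof}

Let $\bbP$ be a projective space of dimension $N\ge1$, and $\bbP^\vee$ the space of
its hyperplanes. Let $I\subset\bbP\times\bbP^\vee$ be the incidence variety, with
projections $p$ and $q$, and let $p'$ and $q'$ be the projections from the
complement of $I$. The {\it Radon transform} of a complex $\cF$ on $\bbP$ is
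$R(\cF)=q'_!p'^*\cF$. Its stalk at $H$ is $R\Gamma_c(\bbP-H,\cF)$.

The following lemma is a special case of the behavior of singular support under
the Radon transform; see \cite{Bry} and \cite{Bei}. It has a short direct proof.

\begin{lem}\label{radon}
Let $s$ and $s'$ be independent linear forms on $\bbP$, let $H_0$ be the hyperplane
$s=0$, and consider the function $\ell=s/s'$ on the open set $s'\ne0$. If $R(\cF)$
is constant near the point $H_0$ of $\bbP^\vee$, then $\phi_\ell\cF=0$.
\end{lem}

\begin{proof}
Set $\cG=R(\cF)$. The variety of triples $(x,y,H)$ with $x\in H$ and $y\notin H$ is
an $\A^{N-1}$-bundle over the complement $\Omega$ of the diagonal in
$\bbP\times\bbP$. By base change and the projection formula,
\[
p_*q^*\cG\,[2N-2]\simeq\mathrm{pr}_{1*}(\Q_\Omega\oo\mathrm{pr}_2^*\cF),
\]
where $\Q_\Omega$ is extended by zero. Hence there is an exact triangle
\[
p_*q^*\cG\,[2N-2]\to R\Gamma(\bbP,\cF)\oo\Q_\bbP\to\cF\to.
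\]
The middle term is constant and $\ell$ is a submersion, so $\phi_\ell$ kills this
term. Since $p$ is proper, it remains to show that $\phi_{\ell p}(q^*\cG)$ vanishes
at each point $(x,H)$ of $I$ with $s'(x)\ne0$ and $\ell(x)=0$.

If $H=H_0$, then $q^*\cG$ is constant near $(x,H)$ and $\ell p$ is a submersion. If
$H\ne H_0$, then $\ell$ restricts to a non-constant affine function on $H$, so
$(q,\ell p)$ is a submersion to $\bbP^\vee\times\A^1$ near $(x,H)$. In either case
$\ell p$ is locally a projection $Y'\times\Delta\to\Delta$ with $q^*\cG$ pulled back
from $Y'$, and the stalk vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s$ be the given section. The triple $(M,\cE,s)$ is defined over a finitely
generated subfield of $k$, which embeds in $\C$. By Lemma \ref{criterion}, neither
the hypotheses nor the conclusion are affected by extension of the ground field.
So we may assume that $k=\C$. We may also assume that $X$ is not empty and that
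$\cE$ has constant rank $r\ge1$.

Set $V=H^0(M,\cE)$ and $\bbP=\Proj\Sym V$, so that $\bbP^\vee$ is the space of lines
in $V$. As $s$ is nonzero but vanishes somewhere, and $V$ generates $\cE$, we have
$\dim V\ge2$. Let $\cX\subset M\times\bbP^\vee$ be the universal zero scheme, with
projection $f:\cX\to\bbP^\vee$. Locally $\cX$ is cut out by $r$ equations, and these
form a regular sequence on the fiber over $[s]$. Hence $f$ is flat along $X$ and,
being proper, flat over a Zariski neighborhood of $[s]$. Theorem \ref{nearby} now
shows that $f_*\Q_\cX$ satisfies the hypothesis of Lemma \ref{constant} at $[s]$.

Let $P=\Proj_M\Sym\cE$. Since $V$ generates $\cE$, there is a morphism
$\pi:P\to\bbP$ with $\pi^*\cO(1)=\cO_P(1)$. It is finite because $\cE$ is ample.
Put $\cF=\pi_*\Q_P$. Then $R(\cF)$ is the compactly supported direct image on
$\bbP^\vee$ of the constant sheaf on
\[
\{(y,[v])\in P\times\bbP^\vee : v(y)\ne0\},
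\]
where $v$ is regarded as a section of $\cO_P(1)$. This space is an
$\A^{r-1}$-bundle over the complement of $\cX$ in $M\times\bbP^\vee$. We obtain an
exact triangle
\[
R(\cF)[2r-2]\to R\Gamma(M,\Q)\oo\Q_{\bbP^\vee}\to f_*\Q_\cX\to.
\]
Thus $R(\cF)$ also satisfies the hypothesis of Lemma \ref{constant}, and is constant
near $[s]$.

Suppose that $X$ is singular at a closed point $x$ at which $M$ is smooth.
Trivialize $\cE$ near $x$ and write $s=(s_1,\dots,s_r)$. By the Jacobian criterion,
$\sum\lambda_i\,ds_i(x)=0$ for some $\lambda\ne0$ in $\C^r$. The scheme $P$ is smooth
at $y=(x,[\lambda])$. Choose $s'\in V$ with $s'(y)\ne0$, and set $\ell=s/s'$ and
$g=\ell\pi$. In affine coordinates $y_i$ on the fibers of $P\to M$, one of which
is~1, the function $g$ is a unit times $\sum y_is_i$. So $g(y)=0$ and $dg(y)=0$,
while $g$ is not identically zero near $y$.

By A'Campo's theorem \cite[Th\'eor\`eme~1]{AC}, the monodromy of a holomorphic
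function at a critical point, isolated or not, has Lefschetz number zero. The
Milnor fiber of $g$ at $y$ is therefore not rationally acyclic, and
$(\phi_g\Q_P)_y\ne0$. As $\pi$ is finite, this stalk is a direct summand of the
stalk of $\phi_\ell\cF$ at $\pi(y)$. This contradicts Lemma \ref{radon}. Hence the
singular locus of $X$ is contained in that of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
Smooth schemes are $K_n$-regular for all $n$, by Quillen's homotopy invariance
theorem. For the converse, apply Theorem \ref{main} to $M=\bbP^N$ and
$\cE=\bigoplus\cO(d_i)$, where the $d_i$ are the degrees of the equations of $X$.
The assertion over $\C$ follows from Lemma \ref{bigfield}.
\end{proof}

\section{Examples and a variant}

The number 2 in Theorem \ref{main} is best possible in every odd dimension.

\begin{ex}\label{ex:node}
Let $X$ be a singular complex projective hypersurface of odd dimension $d$, all of
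whose singular points are ordinary double points. Its minimal exponent is $(d+1)/2$,
so $X$ is $K_1$-regular by \cite[Thm.\,A]{Shen}. A general pencil through $X$ shows
that Theorem \ref{nearby} also fails for $K_1$-regular fibers.
\end{ex}

Global generation of $\cE$ is not enough by itself. The following example is
modelled on \cite[Thm.\,0.2]{CHW}, with a line bundle of order 2 in place of one of
infinite order.

\begin{ex}\label{ex:double}
Let $E$ be a complex elliptic curve and $\tau\in E$ a point of order 2. The group
$\mu_2$ acts freely on $E\times\bbP^1$ by $(a,z)\mapsto(a+\tau,-z)$. The quotient $M$
is a smooth projective surface, and $z^2$ defines a morphism $M\to\bbP^1$. Its fiber
over $0$ is the non-reduced curve
\[
X=(E\times\Spec\C[\epsilon])/\mu_2,\qquad\epsilon^2=0,
\]
and $\cO_M(X)$ is globally generated. By \'etale descent and the K\"unneth formula,
$C^p(X)$ is the invariant part of
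\[
\bigoplus\nolimits_aR\Gamma(E,\Omega^a_E)\oo C^{p-a}(\Spec\C[\epsilon]).
\]
Translations act trivially on the Hodge cohomology of $E$. The reduced Hochschild
homology of $\C[\epsilon]$ lies in odd weights, so the generator of $\mu_2$ acts by
$-1$ on the cohomology of the second factor. Hence every $C^p(X)$ is acyclic, and
$X$ is $K_n$-regular for all $n$ by Lemma \ref{criterion}. As Theorem \ref{nearby}
predicts, $X$ has the rational cohomology of the nearby fibers, which are copies
of $E$.
\end{ex}

On the other hand, ampleness without global generation still detects singularities
if all degrees are allowed. As in \cite[\S3]{HW-line}, this comes from Serre
vanishing.

\begin{prop}\label{ample}
Let $X$ be a projective local complete intersection in a smooth variety $M$ over a
field of characteristic~0, with ample normal bundle $\cN$. If $X$ is $K_n$-regular
for all $n$, then $X$ is smooth.
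\end{prop}

\begin{proof}
We may assume that $X$ is connected, of dimension $d$. Let $\omega$ be its dualizing
sheaf, $T$ the restriction to $X$ of the tangent bundle of $M$, and
$\rho:P=\Proj_X\Sym\cN\to X$ the projection. Let $\mathcal K$ be the Koszul complex,
in degrees $\le0$, of the map $\rho^*T(-1)\to\cO_P$ induced by $T\to\cN$. Then
$\mathcal H^0\mathcal K$ is the structure sheaf of a subscheme $\Sigma$ of $P$, which
is empty if and only if $T\to\cN$ is onto, that is, if and only if $X$ is smooth.

The cotangent complex of $X$ is $\cN^\vee\to T^\vee$. So the dual of $L^p_X$ has the
term $\Lambda^aT\oo\Sym^{p-a}\cN$ in degree $p-a$, and
$R\rho_*\mathcal K(p)\simeq(L^p_X)^\vee[p]$ for $p\ge\dim M$. For large $p$, Serre
duality and Serre vanishing give
\[
H^{d-p}(X,L^p_X)^\vee\cong H^0(P,\mathcal K(p)\oo\rho^*\omega)
\cong H^0(\Sigma,\rho^*\omega(p)).
\]
If $X$ is singular, this group is nonzero for large $p$. The $p$th Du Bois complex
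vanishes for $p>d$, so $C^p(X)$ is then not acyclic, contrary to Lemma
\ref{criterion}.
\end{proof}

\end{document}
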